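\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cmax}{c_{\max}}
\newcommand{\Sweep}{\textnormal{\textsc{Sweep}}}

\title{Approximate Tree Decompositions\\ of Planar Graphs by a Single Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic programming on a graph of small treewidth can only start once a tree
decomposition of small width is known. For planar graphs with $n$ vertices and
treewidth $k$, Kammer and Tholey showed that a decomposition of width $O(k)$
can be found in $O(nk^2\log k)$ time, and they extended this to graphs with
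vertex weights.

We give a short, self-contained proof of their theorem that also improves its
bounds. For every fixed $\epsilon>0$, we obtain width $(10+\epsilon)k+O(1)$ in
$O(nk)$ time. With vertex weights of at most $\cmax$, we obtain weighted width
$(10+\epsilon)k+14\cmax+O(1)$ in the same time. The algorithm builds one
shortest-path tree and finds all of its separators in one sweep around that
tree.
\end{abstract}

\section{Introduction}\label{sec:intro}

A tree decomposition covers a graph by vertex sets, called bags, that are
arranged in a tree. The treewidth tells how small the bags can be made. Given a
decomposition with bags of bounded size, a large class of NP-hard problems can
be solved in linear time~\cite{ALS91}. On planar graphs, bidimensionality turns
such algorithms into algorithms that are subexponential in the size of the
solution~\cite{DFHT05}. To keep the total time linear in the number of vertices
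and subexponential in the parameter, one must first find a decomposition whose
width is optimal up to a constant factor, and one must do so within the same
time.

\medskip
{\bf Earlier results.}
We write $n$ for the number of vertices and $k$ for the treewidth. For general
graphs, Bodlaender~\cite{Bod96} finds an optimal decomposition in
$2^{O(k^3)}n$ time, and Korhonen~\cite{Kor21} finds one of width $2k+1$ in
$2^{O(k)}n$ time. Bonnet~\cite{Bon26} recently showed that no constant ratio is
possible in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

On planar graphs, the algorithms for branchwidth by Seymour and
Thomas~\cite{ST94} and by Gu and Tamaki~\cite{GT08} give the ratio $3/2$ in
$O(n^3)$ time. Gu and Tamaki~\cite{GT11} also obtained constant ratios in
$O(n^{1+\epsilon})$ time. Kammer and Tholey~\cite{KT} were the first to reach a
time linear in $n$ and polynomial in $k$. For a planar graph with weighted
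treewidth $k$ and maximum vertex weight $\cmax$, their Theorems~7.1 and~7.3 give
\begin{center}
\begin{tabular}{ll}
width $(12+\epsilon)k+14\cmax+O(1)$ & in time $O(nk^3\cmax\log k)$, and\\
width $(15+\epsilon)k+14\cmax+O(1)$ & in time $O(nk^2\cmax\log k)$.
\end{tabular}
\end{center}
Their proof splits the graph into mountains by so-called crest separators,
computes tables of shortcuts between the mountains, and combines three kinds of
separating cycles into a non-overlapping family. For unweighted graphs, Gu and
Xu~\cite{GX} obtained the better ratio $3+\epsilon$ in
$\min\{O(nk^2\log k),\,O(nk+n\log^3n\log k)\}$ time. They build on~\cite{GT11}
and use either crest separators or an oracle for minimum face-separating
cycles. Recent work on planar grid minors~\cite{CCJ26} and on the weighted
treewidth of minor-free graphs~\cite{MPW26} gives further approximation
algorithms, stated with polynomial running times.

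\medskip
{\bf Our results.}
For every fixed $\epsilon>0$, we construct a tree decomposition of weighted
width at most $(10+\epsilon)k+14\cmax+9$ deterministically in $O(nk)$ time
(Theorem~\ref{the:main}). The value of $k$ need not be known. This implies both
bounds of Kammer and Tholey, and it answers the question in their conclusion
whether time $O(nk)$ is possible.

Our main purpose is a simpler proof. It needs no mountains, distance tables,
flows or uncrossing of cycles, and weighted graphs need no separate treatment.
We use without proof only textbook facts on plane graphs and trees, and
standard algorithms for embeddings, biconnected components and shortest paths.
We do not reach the ratio of Gu and Xu, and we do not treat the extraction of a
grid minor, which is a by-product in~\cite{KT} and~\cite{GX}.

\section{Main Ideas}\label{sec:ideas}

A \emph{weighted graph} is a simple graph $G$ with a positive integer weight
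$c(v)$ for each vertex $v$. The weight of a vertex set is the sum of the weights
of its elements.

\begin{definition}[tree decomposition, weighted treewidth]
A \emph{tree decomposition} of $G$ is a tree with a vertex set of $G$, called a
\emph{bag}, at each node. Both ends of each edge must share a bag, and the nodes
whose bags contain a given vertex must form a non-empty subtree. The
\emph{weighted width} is the largest weight of a bag minus one, and the
\emph{weighted treewidth} of $G$ is the least weighted width of a tree
decomposition of $G$.
\end{definition}

Unit weights give the usual treewidth. The nodes whose bags meet a connected
subgraph form a subtree, and pairwise intersecting subtrees of a tree have a
common node. This gives the only property of treewidth that we need for finding
separators.

\begin{observation}\label{obs:helly}
If $G$ has weighted treewidth $k$, then for every family of pairwise
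intersecting connected subgraphs of $G$, some vertex set of weight at most $k+1$
meets all of them.
\end{observation}

Triangulate the graph, choose a root, and call the distance of a vertex from the
root its height. If all heights are $O(k)$, a classical
construction~\cite{RS84,Epp00,Tam03} gives a decomposition of width $O(k)$: the
bag of a triangle consists of the shortest paths from its three corners down to
the root. In general these paths are too long and must be cut off at a light
separator not far below the triangle. This plan is taken from Gu and
Tamaki~\cite{GT11} and from Kammer and Tholey~\cite{KT}, who surround the high
parts of the graph by light cycles. The difficulty is to find all these cycles
quickly and to make them fit together.

We replace the cycles by something easier to find. An edge $e=uv$ outside the
shortest-path tree bounds a region together with the paths from $u$ and $v$ to
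the root. These regions are nested like the nodes of a binary tree. We divide
the heights into layers of thickness about $k$ and ask for a light walk that
crosses the region of $e$ from one side to the other, one layer below $e$. We
call it a \emph{floor}; see Fig.~\ref{fig:floor}. Section~\ref{sec:exist} shows
that light crossings exist.

To find a lightest crossing of every region, one would compute the distances
between all pairs of vertices on its two sides. Instead, we carry a single
vector of distance labels through all regions from left to right. The labels
that we find on the left side of a region stem from earlier, unrelated regions.
But that side is a shortest path, so within one layer its labels differ by only
$O(k)$. Hence the labels lead us to a crossing whose weight exceeds the optimum
by only $O(k)$, which is good enough. This sweep, described in
Section~\ref{sec:sweep}, is the new idea of the paper.

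Finally, a floor cuts its region into a cap and some smaller regions of the same
kind. So floors can be used from the outside in, and no effort is needed to make
them compatible (Section~\ref{sec:td}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
\fill[black!12] (0,2)--(1.5,1.7)--(1.5,2.4)--(3,2.2)--(4.5,1.8)--(4.5,3.6)--(0,3.4)--cycle;
\draw[dashed] (-1.3,1.3)--(6.8,1.3);
\draw[dashed] (-1.3,2.9)--(6.8,2.9);
\draw (0,3.4)--(0,1)--(2.25,0);
\draw (4.5,3.6)--(4.5,1)--(2.25,0);
\draw (1.5,1.7)--(1.5,1)--(2.25,0);
\draw (3,2.2)--(3,1)--(2.25,0);
\draw (0,3.4)--node[above]{$e$}(4.5,3.6);
\draw[line width=1.6pt] (0,2)--(1.5,1.7)--(1.5,2.4)--(3,2.2)--(4.5,1.8);
\fill (0,3.4) circle (2pt) node[left]{$u$};
\fill (4.5,3.6) circle (2pt) node[right]{$v$};
\fill (2.25,0) circle (2pt) node[below]{$\rho$};
\node at (3.7,2.3) {$Q$};
\node[left] at (0,0.85) {$P(u)$};
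\node[right] at (4.5,0.85) {$P(v)$};
\node at (6,2.1) {layer $i$};
\node at (6,3.4) {layer $i+1$};
\end{tikzpicture}
\caption{An edge $e$, a floor $Q$ of $e$ (bold), and its cap (gray). The drawing
is schematic: the cap may contain vertices of arbitrarily large height.}
\label{fig:floor}
\end{figure}

\section{Decomposition into Layers}\label{sec:layers}

In Sections~\ref{sec:layers}--\ref{sec:td}, $G$ is a biconnected weighted plane
graph with $n\ge3$ vertices, weighted treewidth $k$, and weights at most
$\cmax$. We are given an integer $K\ge\cmax$, which serves as a guess for $k+1$,
and we put
\[
L=K+\tfrac32\cmax .
\]

Insert a vertex of weight $0$ into each face of $G$ and join it to the vertices
of that face. The result is a triangulation $\Delta$ with $O(n)$ vertices. From
now on, faces and walks are those of $\Delta$. The weight $c(Q)$ of a walk $Q$
counts its vertices with multiplicity. We write $\ell(Q)$ for $c(Q)$ minus the
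weight of the first vertex, so that $\ell$ is additive under concatenation.
Since no two vertices of weight $0$ are adjacent, a walk of weight $O(K)$ has
$O(K)$ vertices. Where convenient, we identify a walk with its vertex set.

Choose an outer face $\rho u_0v_0$ with $\rho$ in $G$, and let $T$ be a tree of
lightest paths from the root $\rho$ that contains the edges $\rho u_0$ and
$\rho v_0$. Write $T[x,z]$ for the path in $T$ from $x$ to $z$.

\begin{definition}[down path, height, layer]
The \emph{down path} of a vertex $v$ is $P(v)=T[v,\rho]$. Its \emph{height} is
$h(v)=c(P(v))$, and we put $h^-(v)=h(v)-c(v)$. For $i\ge0$, \emph{layer} $i$
consists of the vertices $v$ with $iL<h(v)\le(i+1)L$. The \emph{level} of an
edge is the larger of the layer numbers of its ends.
\end{definition}

By the choice of $T$, every walk $Q$ between $x$ and $z$ satisfies
\begin{equation}\label{eq:geo}
c(Q)\ \ge\ h(z)-h^-(x),
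\end{equation}
with equality if $x\in P(z)$ and $Q=T[x,z]$. Thus subpaths of down paths are
lightest walks between their ends, and the heights of adjacent vertices differ
by at most $\cmax$. The down path of a vertex in layer $i$ therefore meets each
of the layers $0,\dots,i$ in a non-empty subpath of weight less than $L+\cmax$.

An edge $e=uv$ outside $T$ is a \emph{chord}. It closes a cycle $C_e$ with
$T[u,v]$. Let $D_e$ be the set of faces enclosed by $C_e$. A vertex is
\emph{inside} $e$ if it lies in the open disc bounded by $C_e$, that is, if all
its faces belong to $D_e$. The duals of the chords form a spanning tree of the
dual graph. If this \emph{dual tree} is rooted at the outer face, then $D_e$ is
the subtree hanging from $e$. The face $uvw\in D_e$ is the \emph{inner face} of
$e$, and $uw$ and $wv$ are the \emph{sides} of $e$. With $D_f=\emptyset$ for the
edges $f$ of $T$, we have the partition
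\[
D_e=\{uvw\}\cup D_{uw}\cup D_{wv}.
\]
For the chord $e_0=u_0v_0$, the set $D_{e_0}$ contains all faces but the outer
one. For any edge $e=uv$, the \emph{region} $R_e$ is the union of $P(u)$, $P(v)$
and the triangles in $D_e$.

\begin{observation}\label{obs:regions}
Let $e=uv$ be a chord with inner face $uvw$, and let $r$ be the lowest common
ancestor of $u$ and $v$ in $T$.
\begin{itemize}
\item[\rm(a)] A down path that starts on $C_e$ or inside $e$ stays in the closed
disc until it reaches $r$. A down path that does not start inside $e$ has no
vertex inside $e$.
\item[\rm(b)] $R_e-e=R_{uw}\cup R_{wv}$, and the common vertices of $R_{uw}$ and
$R_{wv}$ are those of $P(w)$.
\end{itemize}
\end{observation}

\begin{proof}
A down path that meets $C_e$ follows it to $r$ and never meets it again. As
$\rho$ is not inside $e$, this gives (a). The union in (b) follows from the
partition of $D_e$. A vertex inside $uw$ lies on no face of $D_{wv}$ and, by
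(a), on neither $P(w)$ nor $P(v)$. So a common vertex of the two regions is not
inside $uw$ and lies on $P(u)\cup P(w)$. By symmetry it lies on $P(w)\cup P(v)$.
Finally, $P(u)\cap P(v)=P(r)\subseteq P(w)$ by (a).
\end{proof}

The \emph{boundary} $\partial A$ of a set $A$ of faces consists of the vertices
that lie both on a face in $A$ and on a face not in $A$.

\begin{lemma}\label{lem:parity}
Let $Z$ be a closed walk, and let $A$ be the symmetric difference of the sets
$D_f$ over all traversals of a chord $f$ by $Z$. Then $\partial A\subseteq Z$.
\end{lemma}

\begin{proof}
The edges with exactly one of their faces in $A$ form the sum modulo~2 of the
cycles $C_f$. This sum and the edge set of $Z$ modulo~2 both have even degrees,
and they have the same chords. So they differ by an edge set of $T$ with even
degrees, which is empty. Every vertex of $\partial A$ is an end of an edge in
the sum.
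\end{proof}

Call a walk $Q$ \emph{flat} if it traverses no chord twice and the sets $D_f$ of
its chords are pairwise disjoint. Let $D(Q)$ be the union of these sets. Single
edges and subwalks of flat walks are flat. Closing a flat walk $Q$ from $x$ to
$z$ by $T[z,x]$, we obtain
\begin{equation}\label{eq:flat}
\partial D(Q)\ \subseteq\ Q\cup P(x)\cup P(z).
\end{equation}

\section{Connection between Treewidth\\ and Light Crossings}\label{sec:exist}

We start with the Hex lemma in the form that we need, together with its usual
proof (see Gale~\cite{Gal79}).

\begin{lemma}\label{lem:hex}
Let $R$ be a plane graph that is bounded by a cycle $C$ and whose other faces
are triangles. Let $r\ne v$ be vertices of $C$, and let
$X\subseteq V(R)\setminus\{r,v\}$. Then $X$ separates $r$ from $v$ in $R$ if and
only if $X$ contains a path joining the two $r$-$v$-paths of $C$.
\end{lemma}

\begin{proof}
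Such a path separates $r$ from $v$ by the Jordan curve theorem. Conversely, let
$X$ separate them, and mark the edges with exactly one end in the component of
$R-X$ that contains $r$. The other end of a marked edge is in $X$. Each triangle
has zero or two marked edges. So the marked edges of $C$ are paired off by
sequences of marked edges in which consecutive edges share a triangle. Each
$r$-$v$-path of $C$ has an odd number of marked edges, so some sequence leads
from one of these paths to the other. Along it, consecutive ends in $X$ are
equal or adjacent.
\end{proof}

The first step of the next proof is the bramble argument of Seymour and
Thomas~\cite{ST93} for a family of crosses; see~\cite{BGK08,CS17} for similar
uses in planar graphs. The second step is related to the fact that shortcuts do
not cross ridges~\cite[Lemma~4.3]{KT}.

\begin{lemma}\label{lem:cross}
Let $k<K$, and let $e=uv$ be a chord of level $i+1\ge1$. Then $R_e$ contains a
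path from $P(u)$ to $P(v)$ that lies in layer $i$ and has weight at most $K$.
\end{lemma}

\begin{proof}
By symmetry, let $v$ be in layer $i+1$. Let $r$ be the lowest common ancestor of
$u$ and $v$. If $h(r)>iL$, then $P(r)$ has a vertex in layer $i$, and this
vertex alone is the desired path. So assume $h(r)\le iL$.

Let $R$ be the part of $\Delta$ in the closed disc bounded by $C_e$. Call a
vertex \emph{high} if its height exceeds
\[
t=iL+K+\cmax=(i+1)L-\tfrac12\cmax .
\]
Let $N$ be the set of vertices of $R$ of height at most $iL$. It contains $r$
and is connected in $R$ by Observation~\ref{obs:regions}(a). Let $S$ be the
component containing $v$ of the subgraph of $R$ induced by the high vertices.
Put $U=V(R)\setminus(N\cup S)$.

A \emph{crossing} is a path in $R[U]$ that joins the two $r$-$v$-paths of $C_e$.
It joins $P(u)$ and $P(v)$. A \emph{climb} is a path in $R[U]$ whose first
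vertex has a neighbor in $N$ and whose last vertex has a neighbor in $S$, both
in $R$. By \eqref{eq:geo}, $N$ and $S$ are not adjacent, and every climb has
weight greater than $t-iL-\cmax=K$. As $N$ and $S$ are connected,
Lemma~\ref{lem:hex} says that
\begin{equation}\label{eq:hex}
\text{a subset of $U$ contains a crossing if and only if it meets every climb.}
\end{equation}

\emph{Step 1: Some crossing has weight at most $K$.}
Consider all unions of a crossing and a climb that use only vertices of $G$. By
\eqref{eq:hex}, they are connected subgraphs of $G$ and intersect pairwise. By
Observation~\ref{obs:helly}, a set $B$ of weight at most $K$ meets all of them.
Let $X$ consist of the vertices of $U$ that are in $B$ or have weight $0$. Since
$X$ has weight at most $K$, it contains no climb. So $U\setminus X$ meets every
climb and contains a crossing. If $U\setminus X$ also contained a climb, one of
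our unions would miss $B$. Hence $X$ meets every climb and contains a crossing.

\emph{Step 2: A lightest crossing $Q$ lies in layer $i$.}
Otherwise, as $Q$ avoids $N$, it has a vertex $z$ with $h(z)>t+\frac12\cmax$.
Take chords $e=f_0,\dots,f_m$, each a side of its predecessor, such that $z$ is
on the inner face of $f_m$. If each of them had a high end, then $z$ would be in
$S$, because any two vertices of a face are adjacent. So one of them, say $f$,
has no high end. Then all vertices of $C_f$ have height at most $t$, and $z$ is
inside $f$. The ends of $Q$ are not inside $f$. Hence $z$ lies on a subpath $Q'$
of $Q$ with ends $a$ and $b$ on $C_f$. Applying \eqref{eq:geo} on both sides of
$z$ gives
\[
c(Q')\ \ge\ 2h(z)-c(z)-h^-(a)-h^-(b)\ >\ 2t-h^-(a)-h^-(b).
\]
Replace $Q'$ by the walk on $C_f$ that goes from $a$ up the tree to an end of
$f$, traverses $f$ if necessary, and goes down the tree to $b$. This walk has
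weight at most $(t-h^-(a))+(t-h^-(b))$. Its heights lie in $(iL,t]$, so it stays
in $U$. The result contains a lighter crossing, a contradiction.
\end{proof}

\section{Computing Floors}\label{sec:sweep}

\begin{definition}[floor, cap]
Let $e=uv$ be a chord of level $i+1\ge1$. A \emph{floor} of $e$ is a flat walk
$Q$ in layer $i$ from $P(u)$ to $P(v)$ with $D(Q)\subseteq D_e$ and
$c(Q)\le K+L+\cmax$. Its \emph{cap} is $D_e\setminus D(Q)$.
\end{definition}

{\bf Algorithm.}
We keep a down path on a stack. Each vertex $z$ on the stack has a \emph{label},
which is a walk that ends in $z$ and stays in the layer of $z$, together with a
\emph{start time}. Extending a label does not change its start time. The
\emph{value} $y(z)$ is the pair (start time, weight of the walk). Pairs are
compared lexicographically, and adding a number to a pair changes its second
entry. Thus older labels are preferred, and weight breaks ties.

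For an edge $uv$, the procedure $\Sweep(u,v)$ turns the stack $P(u)$ into the
stack $P(v)$ as follows.
\begin{description}
\item[If $v$ is the parent of $u$:] Pop $u$.
\item[If $v$ is a child of $u$:] Push $v$. If $u$ and $v$ are in the same layer,
the label of $v$ is that of $u$ extended by $v$. Otherwise it is the one-vertex
walk $v$, with the current time as its start time.
\item[If $uv$ is a chord with inner face $uvw$:] Remember the label $\pi$ of
$u$. Call $\Sweep(u,w)$ and then $\Sweep(w,v)$. Afterwards, if $u$ and $v$ are
in the same layer, offer to each $z\in P(v)$ in that layer the label $\pi$
extended by the edge $uv$ and the path $T[v,z]$. The vertex $z$ accepts if this
lowers its value.
\end{description}
We start with $\rho$ on the stack, labeled by the one-vertex walk with start
time~$0$, and call $\Sweep(\rho,u_0)$ and $\Sweep(u_0,v_0)$. There is exactly
one call for each chord, so there are $O(n)$ calls in total.

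\medskip
{\bf Analysis of the algorithm.}
Part (b) of the next lemma rests on the familiar fact that a lightest path need
not cross another lightest path twice, as in planar minimum cut
algorithms~\cite{Rei83}.

\begin{lemma}\label{lem:sweep}
Consider a call $\Sweep(u,v)$ for an edge $e=uv$. Let $\alpha$ denote the values
on $P(u)$ at its beginning and $\beta$ the values on $P(v)$ at its end.
\begin{itemize}
\item[\rm(a)] At the beginning and at the end, $y(z)\le y(x)+\ell(Q)$ holds for
all $x,z$ on the stack in the same layer and all walks $Q$ from $x$ to $z$.
\item[\rm(b)] $\beta(z)\le\alpha(x)+\ell(Q)$ holds for every walk $Q$ in $R_e$
from $x\in P(u)$ to $z\in P(v)$ that stays in one layer.
\item[\rm(c)] Each label at the end either was started during the call, or is a
label held at the beginning extended by a flat walk $Q$ with
$D(Q)\subseteq D_e$.
\end{itemize}
\end{lemma}

\begin{proof}
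(a) By \eqref{eq:geo}, it suffices to consider $Q=T[x,z]$. The inequality holds
initially and is preserved by pushing and popping. The offers replace the values
in one layer by the minimum of the old values and the function
$z\mapsto\alpha(u)+c(v)+\ell(T[v,z])$. Both satisfy the inequality, and so does
their minimum.

(b) We use induction on $|D_e|$. By (a) for $\alpha$, we may drop the part of
$Q$ before its last vertex on $P(u)$. By (a) for $\beta$, we may then drop the
part after its first vertex on $P(v)$. Now $Q$ either is the single edge from
$u$ to $v$ or avoids $e$. In the first case, the procedure ensures
$\beta(v)\le\alpha(u)+c(v)$.

So let $Q$ avoid $e$. If $e$ is in $T$, then $Q$ is a single vertex whose label
does not change. Let $e$ be a chord with inner face $uvw$. By
Observation~\ref{obs:regions}(b), $Q$ meets $P(w)$. Split $Q$ into
$Q_1,Q_2,Q_3$ at its first vertex $p$ and its last vertex $q$ on $P(w)$. Then
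$Q_1$ lies in $R_{uw}$ and $Q_3$ lies in $R_{wv}$. Let $\gamma$ denote the
values between the two recursive calls. Induction, part (a), and induction again
give
\[
\gamma(p)\le\alpha(x)+\ell(Q_1),\quad
\gamma(q)\le\gamma(p)+\ell(Q_2),\quad
\beta(z)\le\gamma(q)+\ell(Q_3),
\]
where we use that the final offers can only lower values. The claim follows by
combining these inequalities.

(c) This is clear for edges of $T$. For a chord $e$, an accepted offer extends
$\pi$ by a walk whose only chord is $e$. By induction, any other label that was
not started during the call extends an old label by two flat walks, one from
each recursive call. Their concatenation is flat because $D_{uw}$ and $D_{wv}$
are disjoint subsets of $D_e$.
\end{proof}

\begin{lemma}\label{lem:floors}
Given $\Delta$ and $T$, one can in $O(nK)$ time either compute a floor for every
chord of positive level or conclude that $k\ge K$.
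\end{lemma}

\begin{proof}
Run the sweep. At the end of the call for a chord $e=uv$ of level $i+1\ge1$,
take a vertex $z$ of least value among the vertices of $P(v)$ in layer $i$.
Suppose that its label was started before the call. By Lemma~\ref{lem:sweep}(c),
it extends the old label of some $x\in P(u)$ by a flat walk $Q$ in layer $i$
with $D(Q)\subseteq D_e$. If $c(Q)\le K+L+\cmax$, store $Q$ as the floor of $e$.
In all other cases, report $k\ge K$.

To see that this is correct, let $k<K$. Lemma~\ref{lem:cross} gives a path $Q^*$
in $R_e$ and in layer $i$, from $x^*\in P(u)$ to $z^*\in P(v)$, with
$c(Q^*)\le K$. By Lemma~\ref{lem:sweep}(b),
\[
\beta(z)\le\beta(z^*)\le\alpha(x^*)+\ell(Q^*).
\]
So the label of $z$ was started no later than the old label of $x^*$, that is,
before the call. Hence $x$ and $Q$ are defined, and Lemma~\ref{lem:sweep}(a)
yields
\[
\alpha(x)+\ell(Q)=\beta(z)\le\alpha(x)+\ell(T[x,x^*])+\ell(Q^*).
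\]
Therefore $c(Q)\le c(T[x,x^*])+c(Q^*)\le L+\cmax+K$, and a floor is stored.

For the running time, store labels as backward-linked lists with shared
prefixes, and let each entry record its value and the time of its creation. A
down path has $O(K)$ vertices in each layer. The offers of one call are prefixes
of a single extension of $\pi$, so they take $O(K)$ time. So does the search for
$z$, which inspects at most the two topmost layers of the stack. To read $Q$,
follow the label of $z$ back to the first entry that is older than the call, and
give up if the list ends or the weight bound is exceeded. Thus each call takes
$O(K)$ time apart from its recursive calls.
\end{proof}

\section{A Tree Decomposition from the Floors}\label{sec:td}

A \emph{splitting tree} is a rooted tree with a non-empty set of faces at each
node. The root holds all faces, the sets at the children of an inner node
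partition the set at that node, and each leaf holds a single face. The
\emph{bag} of an inner node is the union of the boundaries of the sets at its
children. The next lemma is the standard passage from branch decompositions to
tree decompositions~\cite{RS91}.

\begin{lemma}\label{lem:split}
The inner nodes of a splitting tree, with their bags, form a tree decomposition
of $\Delta$.
\end{lemma}

\begin{proof}
The three vertices of a face are in the bag of the parent of its leaf. Fix a
vertex $z$ and take the smallest subtree that connects the leaves of the faces
at $z$. For a node with set $A$, we have $z\in\partial A$ exactly if the edge to
its parent belongs to this subtree. So the bags containing $z$ are those of the
inner nodes in this subtree, and these nodes are connected.
\end{proof}

We also regard the one-vertex walk $\rho$ as a floor of $e_0$, in layer $0$ and
with cap $D_{e_0}$. A floor of a chord $e$ never traverses $e$. Hence its cap is
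a subtree of the dual tree that contains the inner face of $e$. The next lemma
says that, within a cap, down paths can be cut off at the floor.

\begin{lemma}\label{lem:cap}
Let $Q$ be a floor of $e=uv$ in layer $j$, and let $H$ be its cap.
\begin{itemize}
\item[\rm(a)] $\partial H\subseteq Q\cup P(u)\cup P(v)$.
\item[\rm(b)] Every vertex $z$ on a face of $H$ lies on $Q$ or has $h^-(z)>jL$.
\item[\rm(c)] For all $A\subseteq D_e$, we have
$\partial(H\cap A)\subseteq Q\cup\{z\in\partial A\mid h^-(z)>jL\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $Q$ to a closed walk $Z$ by going up $P(v)$, along $e$, and down $P(u)$.
Lemma~\ref{lem:parity} gives $\partial H\subseteq Z$ and thus (a).

Let $z$ be on a face of $H$. Since $\rho$ is on a face not in $H$, the path
$P(z)$ meets $\partial H$ and hence $Z$. The down path of every vertex of $Z$
meets $Q$, so $P(z)$ meets $Q$. If $z\notin Q$, then $z$ has a proper ancestor
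in layer $j$, and (b) follows.

Let $z\in\partial(H\cap A)$ with $z\notin Q$. Then $h^-(z)>jL$ by (b). If
$z\notin\partial A$, then all faces at $z$ are in $A$, so $z\in\partial H$ and
$z$ is inside $e$. This contradicts (a), as no vertex of $P(u)\cup P(v)$ is
inside $e$.
\end{proof}

\begin{lemma}\label{lem:td}
Given a floor for every chord of positive level, one can in $O(nK)$ time
construct a tree decomposition of $G$ whose bags have weight at most
$10K+14\cmax$.
\end{lemma}

\begin{proof}
We build a splitting tree from the root, omitting empty parts. A \emph{task} is
a pair $(H,e)$, where $H$ is the cap of a floor $Q$ in some layer $j$, and
$e=uv$ is a chord whose inner face $uvw$ is in $H$ and whose ends have height at
most $(j+2)L+\cmax$. The task is to split $H\cap D_e$. We first split off the
outer face and start with the task $(D_{e_0},e_0)$.

All parts created for a task have the form $H\cap A$ with $A\subseteq D_e$, so
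Lemma~\ref{lem:cap}(c) applies to them. Consequently, if $\partial A$ is covered
using a down path $P(p)$, then this path adds at most $h(p)-jL$ to the weight of
the bag, beyond the weight of $Q$.

\medskip
\emph{Case 1: $e$ has level at most $j+1$.}
Split $H\cap D_e$ into $\{uvw\}$, $H\cap D_{uw}$ and $H\cap D_{wv}$. If a side
$f$ of $e$ is in $T$ or is traversed by $Q$, its part is empty. Otherwise the
inner face of $f$ is in $H$, and $(H,f)$ is a task because
$h(w)\le(j+2)L+\cmax$. By \eqref{eq:flat}, the bag is covered by $Q$, $P(u)$,
$P(v)$ and $P(w)$, and it has weight at most $c(Q)+6L+\cmax$.

\medskip
\emph{Case 2: $e$ has level $j+2$.}
Let $Q'$ be the floor of $e$, which lies in layer $j+1$, and let $H'$ be its
cap. We claim that $H$ contains $H'$ as well as the inner face of each chord of
$Q'$. Indeed, each of these faces is reached in the dual tree from $uvw\in H$ by
descending across edges of faces in $H'$. By Lemma~\ref{lem:cap}(b), the ends of
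these edges are higher than $(j+1)L$. So none of them is a chord of $Q$, and we
do not leave $H$.

Split $H\cap D_e$ into $H'$ and $H\cap D(Q')$. By Lemma~\ref{lem:cap}(a) and
\eqref{eq:flat}, the bag is covered by $Q$, $Q'$, $P(u)$ and $P(v)$, and it has
weight at most $c(Q)+c(Q')+4L+2\cmax$.

Next, split $H\cap D(Q')$ by removing the chords of $Q'$ one by one in the order
of traversal. If $Q'$ traverses the next chord from $p$ to $q$ and continues
with the walk $Q''$ from $q$ to its last vertex $z$, the two parts are
$H\cap D_{pq}$ and $H\cap D(Q'')$. By \eqref{eq:flat}, the bag is covered by
$Q$, $Q'$, $P(p)$, $P(q)$ and $P(z)$. As $p,q,z$ are in layer $j+1$, it has
weight at most $c(Q)+c(Q')+6L$.

We are left with the tasks $(H',e)$ and $(H,f)$ for the chords $f$ of $Q'$. All
of them fall under Case~1.

\medskip
In both cases, every bag has weight at most
\[
2(K+L+\cmax)+6L\ =\ 10K+14\cmax .
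\]
Each task in Case~1 splits off a new face, and Case~2 creates $O(1)$ nodes for
each task in Case~1 that it produces. So the construction ends with a splitting
tree of $O(n)$ nodes. We do not store the sets of faces. A task is represented
by $e$ and a pointer to $Q$, and each node is generated in $O(K)$ time.

Finally, we compute the boundaries from the leaves up. With each
$z\in\partial A$, store the number of faces of $A$ at $z$. At an inner node, add
up the numbers of the at most three children and discard each vertex whose
number equals its degree. Every bag is covered by $O(1)$ walks of weight $O(K)$,
so this takes $O(K)$ time per node. By Lemma~\ref{lem:split}, we obtain a tree
decomposition of $\Delta$. Deleting the vertices of weight $0$ gives one of $G$.
\end{proof}

\section{The Main Algorithm}\label{sec:main}

Now let $G$ be any weighted planar graph with $n$ vertices, weighted treewidth
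$k\ge1$ and maximum weight $\cmax$, and let $0<\epsilon\le1$. Since every vertex
is in a bag, $\cmax\le k+1$.

We treat the biconnected components separately and afterwards link their
decompositions at bags that contain a common cut vertex. Each component has
weighted treewidth at most $k$, and their total size is $O(n)$. A component with
at most two vertices forms one bag of weight at most $k+1$. For the other
components, we compute an embedding~\cite{HT74} and the triangulation $\Delta$
in linear time. Dijkstra's algorithm with buckets~\cite{Dia69} finds the trees
$T$ in $O(n\cmax)=O(nk)$ time.

For each of these components, start with $K=\cmax$ and apply
Lemma~\ref{lem:floors}. As long as no floors are returned, replace $K$ by
$\lfloor(1+\epsilon/10)K\rfloor+1$ and try again. A failure shows that
$K\le k$, so we always have $K\le(1+\epsilon/10)k+1$. The values of $K$ grow
geometrically and sum to $O(k/\epsilon)$. Once the floors are known,
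Lemma~\ref{lem:td} gives bags of weight at most
$10K+14\cmax\le(10+\epsilon)k+14\cmax+10$. We have proved the following.

\begin{theorem}\label{the:main}
Let $G$ be a weighted planar graph with $n$ vertices, weighted treewidth $k\ge1$
and maximum vertex weight $\cmax$, and let $0<\epsilon\le1$. A tree
decomposition of $G$ of weighted width at most $(10+\epsilon)k+14\cmax+9$ can be
computed deterministically in $O(nk/\epsilon)$ time.
\end{theorem}

\begin{corollary}\label{cor:main}
For every fixed $\epsilon>0$, a tree decomposition of width at most
$(10+\epsilon)k+23$ of an $n$-vertex planar graph of treewidth $k\ge1$ can be
computed in $O(nk)$ time.
\end{corollary}

\section{Conclusion}\label{sec:concl}

The theorem of Kammer and Tholey does not require lightest separators. An
additive error of one layer is harmless, and with this error a single vector of
labels serves all regions at once. This shortens the proof and lowers the time
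to $O(nk)$, which is the time needed to write down $n$ bags of size $\Theta(k)$.

The factor $10$ accounts for two floors and three down paths, each of weight
about $2k$. It would be interesting to know whether a similarly simple algorithm
can approach the ratio $3$ of Gu and Xu~\cite{GX} in $O(nk)$ time.

\begin{thebibliography}{99}

\bibitem{ALS91}
S.~Arnborg, J.~Lagergren, and D.~Seese.
Easy problems for tree-decomposable graphs.
\emph{J. Algorithms} 12:308--340, 1991.

\bibitem{Bod96}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J. Comput.} 25:1305--1317, 1996.

\bibitem{BGK08}
H.~L. Bodlaender, A.~Grigoriev, and A.~M. C.~A. Koster.
Treewidth lower bounds with brambles.
\emph{Algorithmica} 51:81--98, 2008.

\bibitem{Bon26}
\'E.~Bonnet.
Constant-factor hardness of treewidth and related parameters.
arXiv:2612.04558, 2026.

\bibitem{CCJ26}
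W.~Cames van Batenburg, Q.~Claus, G.~Joret, R.~Petit, J.-F. Raymond, and
E.~Robinson.
An improved bound on the treewidth of planar graphs excluding a grid minor.
arXiv:2609.15596, 2026.

\bibitem{CS17}
K.~L. Collins and B.~C. Smith.
Treewidth bounds for planar graphs using three-sided brambles.
arXiv:1706.08581, 2017.

\bibitem{DFHT05}
E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi, and D.~M. Thilikos.
Subexponential parameterized algorithms on bounded-genus graphs and
$H$-minor-free graphs.
\emph{J. ACM} 52:866--893, 2005.

\bibitem{Dia69}
R.~B. Dial.
Algorithm 360: Shortest-path forest with topological ordering.
\emph{Commun. ACM} 12:632--633, 1969.

\bibitem{Epp00}
D.~Eppstein.
Diameter and treewidth in minor-closed graph families.
\emph{Algorithmica} 27:275--291, 2000.

\bibitem{Gal79}
D.~Gale.
The game of Hex and the Brouwer fixed-point theorem.
\emph{Amer. Math. Monthly} 86:818--827, 1979.

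\bibitem{GT08}
Q.-P. Gu and H.~Tamaki.
Optimal branch-decomposition of planar graphs in $O(n^3)$ time.
\emph{ACM Trans. Algorithms} 4(3), Article 30, 2008.

\bibitem{GT11}
Q.-P. Gu and H.~Tamaki.
Constant-factor approximations of branch-decomposition and largest grid minor of
planar graphs in $O(n^{1+\epsilon})$ time.
\emph{Theoret. Comput. Sci.} 412:4100--4109, 2011.

\bibitem{GX}
Q.-P. Gu and G.~Xu.
Near-linear time constant-factor approximation algorithm for
branch-decomposition of planar graphs.
arXiv:1407.6761.

\bibitem{HT74}
J.~Hopcroft and R.~Tarjan.
Efficient planarity testing.
\emph{J. ACM} 21:549--568, 1974.

\bibitem{KT}
F.~Kammer and T.~Tholey.
Approximate tree decompositions of planar graphs in linear time.
arXiv:1104.2275. Preliminary version in \emph{Proc. SODA 2012}.

\bibitem{Kor21}
T.~Korhonen.
A single-exponential time 2-approximation algorithm for treewidth.
In \emph{Proc. FOCS 2021}.

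\bibitem{MPW26}
D.~Marx, M.~Pilipczuk, and K.~W\k{e}grzycki.
Weighted treewidth on minor-free graphs: Combinatorics and approximation.
arXiv:2612.17200, 2026.

\bibitem{Rei83}
J.~H. Reif.
Minimum $s$-$t$ cut of a planar undirected network in $O(n\log^2(n))$ time.
\emph{SIAM J. Comput.} 12:71--81, 1983.

\bibitem{RS84}
N.~Robertson and P.~D. Seymour.
Graph minors. III. Planar tree-width.
\emph{J. Combin. Theory Ser. B} 36:49--64, 1984.

\bibitem{RS91}
N.~Robertson and P.~D. Seymour.
Graph minors. X. Obstructions to tree-decomposition.
\emph{J. Combin. Theory Ser. B} 52:153--190, 1991.

\bibitem{ST93}
P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
\emph{J. Combin. Theory Ser. B} 58:22--33, 1993.

\bibitem{ST94}
P.~D. Seymour and R.~Thomas.
Call routing and the ratcatcher.
\emph{Combinatorica} 14:217--241, 1994.

\bibitem{Tam03}
H.~Tamaki.
A linear time heuristic for the branch-decomposition of planar graphs.
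Report MPI-I-2003-1-010, Max-Planck-Institut f\"ur Informatik, 2003.

\end{thebibliography}

\end{document}
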